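\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}

\title{Hearing Whether a Spacetime is Static}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the frequencies of a Klein--Gordon field on a spatially closed, stationary spacetime of dimension four determine whether the spacetime is static if and only if the field is massless and conformally coupled. We also construct a static and a non-static perturbation of the Schwarzschild--de Sitter black hole with identical scalar quasinormal frequencies.
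\end{abstract}

\maketitle

\section{Introduction}

Since the lecture of Kac \cite{Ka66}, a central task of spectral geometry has been to decide which properties of a Riemannian manifold can be read from the frequencies of its waves. In general relativity frequencies make sense whenever there is a timelike Killing field, that is, on every stationary spacetime. The most basic division of these spacetimes is into the static ones, where the Killing field is orthogonal to hypersurfaces, and those in which its orbits rotate about each other.

The purpose of this paper is to decide whether this rotation can be heard. We give the answer in dimension four, for scalar fields of every mass and every coupling to the curvature.

\subsection{An overview of the problem}

A stationary metric on $\R\times\Sigma$, with timelike Killing field $Z=\partial_t$ and spacelike slices, has the form
\begin{equation}\label{metric}
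g=N^2\bigl(-(dt+\omega)^2+h\bigr),\qquad |\omega|_h<1,
\end{equation}
where $N>0$ is a function, $\omega$ is a one-form and $h$ is a Riemannian metric, all on $\Sigma$. It is \textit{static} if the twist $F=d\omega$ vanishes. For a mass $m\geq0$ and a coupling constant $\xi\in\R$, the Klein--Gordon operator is
\begin{equation}\label{KG}
K_g=-\nabla^a\nabla_a+\xi R_g+m^2,
\end{equation}
where $R_g$ is the scalar curvature. Its \textit{frequencies} are the eigenvalues of $iZ$ on the space of solutions of $K_g\psi=0$. For $g=-dt^2+h$ and $\xi=m=0$ they are the square roots, with both signs, of the Laplace eigenvalues of $h$.

The spectral geometry of stationary spacetimes was developed by Strohmaier and Zelditch. They proved a Weyl law and a trace formula \cite{SZ21}, and computed the second nonzero coefficient of the wave trace \cite{SZ23}. Earlier, Fursaev \cite{Fu01,Fu02} had derived the corresponding high-temperature expansion, including a term quadratic in the twist. As far as we know, it has remained open whether a static and a non-static spacetime can have the same frequencies.

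We show that they can, for every pair $(\xi,m)$ except $(\frac16,0)$. For that pair $\int|F|^2$ is a spectral invariant, so no such example exists. The invariant is the coefficient studied in the papers just cited. We derive it again in the form that we need, and deduce a spectral characterisation of the Einstein static universe. The main contribution is the construction of the examples for all other pairs.

Among the known sources of isospectral metrics, Sunada's method \cite{Su85} cannot serve here because it preserves the local geometry. The torus method of Gordon and Schueth \cite{Go01,Sc01} does change the local geometry, and it also gives metrics with equal resonances \cite{GPS05}. It compares two metrics, both invariant under a torus, one weight space at a time. We also use weight spaces, but our circle action preserves only a background metric, and the perturbations couple neighbouring weights. The mechanism is the classical fact that the spectrum of a Jacobi matrix depends on opposite off-diagonal entries only through their products. We replace one linear factor of each entry by its conjugate, as in the flipping of zeros in phase retrieval \cite{Wa63}. The resulting intertwiner is a ratio of Gamma functions, of the kind familiar from the principal series of $SL_2(\R)$ \cite{KS71}.

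\subsection{Organization of the paper}

In Section~\ref{sec2} we treat the massless, conformally coupled field (Theorem~\ref{audible} and Corollary~\ref{ESU}). In Section~\ref{sec3} we construct a static and a non-static wave operator, with a common potential, that have the same frequencies. In Section~\ref{sec4} we absorb the potential into conformal factors (Theorems~\ref{massive} and~\ref{massless}), which completes the classification (Theorem~\ref{main}). We also give an explicit spacetime, static for no Killing field at all, whose frequencies are those of a Riemannian three-torus (Proposition~\ref{ultra}). Section~\ref{sec5} deals with Minkowski space and black holes (Theorem~\ref{BH}). The Appendix collects the facts about quadratic pencils that are used in the proofs.

\subsection{Notation}

The manifold $\Sigma$ is connected and three-dimensional. It is closed except in Section~\ref{sec5}. All data are smooth and independent of $t$. We write $|F|^2=F_{ij}F^{ij}$, with indices raised by $h$, and $X\odot X'=\frac12(X\otimes X'+X'\otimes X)$.

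We fix a positive density $dx$ on $\Sigma$, write $\vol_g=\varrho\,dt\,dx$, and encode $g$ by
\begin{equation}\label{A}
A=\varrho\,g^{-1}=a+2\,b\odot Z-w\,Z\odot Z,
\end{equation}
where $a$ is a symmetric contravariant tensor, $b$ a vector field and $w$ a function on $\Sigma$. The metrics \eqref{metric} correspond exactly to the tensors with $a>0$ and $w>0$. Indeed, $\varrho_A=|\det A|^{1/2}$ and $g_A=\varrho_AA^{-1}$, and inverting \eqref{metric} gives
\begin{equation}\label{omega}
\omega=-a^{-1}b.
\end{equation}
We put $r_A=\varrho_AR_{g_A}$ and $L_A\psi=-\operatorname{div}(A\,d\psi)$, with the divergence taken with respect to $dt\,dx$.

For a function $U$ on $\Sigma$, the \textit{pencil} of $L_A+U$ is the family of operators on $\Sigma$
\begin{equation}\label{pencil}
P(\lambda)=e^{i\lambda t}(L_A+U)e^{-i\lambda t}=C+\lambda B-\lambda^2w.
\end{equation}
Here $C$ is elliptic of order two and $B$ is symmetric of order one. A frequency is a number $\lambda\in\C$ at which $P(\lambda)$ is not invertible. Its multiplicity is the dimension of the space of solutions of $(L_A+U)\psi=0$ for which $e^{i\lambda t}\psi$ is a polynomial in $t$. Two operators are \textit{isospectral} if they have the same frequencies with the same multiplicities. These data do not change when an operator is multiplied on either side by a positive function on $\Sigma$. For given $(\xi,m)$, two metrics are called isospectral if their operators \eqref{KG} are.

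\section{The twist as a spectral invariant}\label{sec2}

\subsection{Conformal changes of the metric}

The following formula will be used both to remove the factor $N$ and, later, to remove potentials.

\begin{lem}\label{conf}
Let $u>0$ be a function on $\Sigma$ and let $g=u^2g_A$. Then $K_g$ is isospectral to $L_A+U$, where $U$ is defined by
\begin{equation}\label{ueq}
(6\xi-1)L_Au+\xi r_Au+m^2\varrho_Au^3=Uu.
\end{equation}
The metrics $g$ and $g_A$ have the same twist.
\end{lem}

\begin{proof}
The metric $g$ is encoded by $u^2A$, and $\varrho_{u^2A}=u^4\varrho_A$. The Leibniz rule and the conformal law for the scalar curvature give
\[
L_{u^2A}\psi=u\bigl(L_A(u\psi)-\psi L_Au\bigr),\qquad r_{u^2A}=6uL_Au+r_Au^2.
\]
Hence $\varrho_{u^2A}K_g\psi=u(L_A+U)(u\psi)$. The last claim follows from \eqref{omega}.
\end{proof}

For the rest of this section let $(\xi,m)=(\frac16,0)$. Then $U$ does not depend on $u$, so we may take $N=1$ and $dx=\vol_h$. The Kaluza--Klein formula for a timelike fibre reads $R_g=R_h+\frac14|F|^2$, and therefore
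\begin{equation}\label{confpencil}
P(\lambda)=-(\nabla+i\lambda\omega)^j(\nabla+i\lambda\omega)_j+\tfrac16R_h+\tfrac1{24}|F|^2-\lambda^2,
\end{equation}
where $\nabla$ is now the Levi-Civita connection of $h$.

\subsection{The determinant at imaginary frequencies}

We denote by $\det P(\lambda)$ the zeta-regularised determinant, and by $\Ric^\circ$ the trace-free Ricci tensor of $h$.

\begin{prop}\label{expansion}
There is a constant $c$ such that, as $\tau\to+\infty$,
\begin{equation}\label{logdet}
\log\det P(i\tau)=-\frac{\vol(\Sigma,h)}{6\pi}\,\tau^3-\frac{\tau}{48\pi}\int_\Sigma|F|^2\vol_h+\frac c\tau+o(\tau^{-1}).
\end{equation}
If $F=0$, then $c=-\frac1{480\pi}\int_\Sigma|\Ric^\circ|^2\vol_h$.
\end{prop}

\begin{proof}
For $0\leq\vartheta\leq1$ replace $\omega$ by $\vartheta\omega$ in the first term of \eqref{confpencil}. At $\lambda=i\tau$ this gives the operator $\Delta_{\vartheta\tau}+\tau^2$, where
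\[
\Delta_\eta=-(\nabla-\eta\omega)^j(\nabla-\eta\omega)_j+\tfrac16R_h+\tfrac1{24}|F|^2 .
\]
Its principal symbol with parameter, at a covector $p$, has real part
\[
|p|^2+\tau^2(1-\vartheta^2|\omega|^2)>0\qquad\text{for }(p,\tau)\neq0.
\]
For such a parameter-elliptic family there is an expansion
\begin{equation}\label{zeta}
\Tr(\Delta_{\vartheta\tau}+\tau^2)^{-s}\sim\sum_{j\geq0}c_j(s,\vartheta)\,\tau^{3-j-2s},\qquad\re s>\tfrac32,
\end{equation}
in which the $c_j$ are integrals of the homogeneous terms of the resolvent symbol at $\tau=1$. They continue meromorphically in $s$, and the expansion of the logarithm of the determinant is obtained by applying $-\partial_s|_{s=0}$ to each term \cite[Appendix]{BFK92}. The symbol formula shows that $c_j$ is real-analytic in $\vartheta$, and \eqref{zeta} may be differentiated in $\vartheta$. So it suffices to find the Taylor series of $c_j$ at $\vartheta=0$.

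The operator $\Delta_\eta$ is of Laplace type, for a connection on the trivial line bundle with curvature $-\eta F$. It has the heat expansion
\[
\Tr e^{-\sigma\Delta_\eta}\sim(4\pi\sigma)^{-3/2}\sum_{l\geq0}\sigma^l\sum_ka_{l,k}\,\eta^k,\qquad\sigma\to0^+,
\]
which may be differentiated in $\eta$ \cite{Gi95}. The coefficient of $\sigma^l$ is the integral of an invariant polynomial of weight $2l$. The parameter $\eta$ enters it only through the curvature of the connection, which has weight two. Hence $k\leq l$. Only even $k$ occur, since $\Delta_{-\eta}$ is the transpose of $\Delta_\eta$.

For large $\tau$, the $k$-th derivative of the left side of \eqref{zeta} at $\vartheta=0$ equals
\[
\frac{\tau^k}{\Gamma(s)}\int_0^\infty\sigma^{s-1}e^{-\sigma\tau^2}\,\partial_\eta^k\big|_{\eta=0}\Tr e^{-\sigma\Delta_\eta}\,d\sigma.
\]
Watson's lemma now gives the finite sum
\[
c_j(s,\vartheta)=(4\pi)^{-3/2}\sum_{2l-k=j}\frac{\Gamma(s+l-\frac32)}{\Gamma(s)}\,a_{l,k}\,\vartheta^k .
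\]
Setting $\vartheta=1$, we obtain
\[
\log\det P(i\tau)\sim-(4\pi)^{-3/2}\sum_{l,k}\Gamma(l-\tfrac32)\,a_{l,k}\,\tau^{3+k-2l}.
\]
Only odd powers of $\tau$ appear. The power $\tau^3$ comes from $(l,k)=(0,0)$, and the power $\tau$ from $(1,0)$ and $(2,2)$. The standard formulas for the heat coefficients \cite{Gi95} give
\[
a_{0,0}=\vol(\Sigma,h),\qquad a_{1,0}=-\frac1{24}\int_\Sigma|F|^2,\qquad a_{2,2}=\frac1{12}\int_\Sigma|F|^2,
\]
and \eqref{logdet} follows. If $F=0$, only $k=0$ occurs, and in dimension three
\[
a_{2,0}=\frac1{180}\int_\Sigma\bigl(|\mathrm{Rm}|^2-|\Ric|^2\bigr)=\frac1{60}\int_\Sigma|\Ric^\circ|^2.\qedhere
\]
\end{proof}

\begin{thm}\label{audible}
For $(\xi,m)=(\frac16,0)$ the frequencies, with their multiplicities, determine $\vol(\Sigma,h)$, $\int_\Sigma|F|^2\vol_h$ and $c$. In particular, they determine whether $g$ is static.
\end{thm}

\begin{proof}
Let $P_1$ and $P_2$ be isospectral pencils of the form \eqref{confpencil}, possibly on different manifolds. Let $q$ be the logarithmic derivative of $\det P_1/\det P_2$ on the complement of the frequencies, which is connected. By Lemma~\ref{A2}, $q$ is odd and $q'''=0$, so $q$ is a multiple of $\lambda$. Thus $\log\det P_1(i\tau)-\log\det P_2(i\tau)$ is an even polynomial in $\tau$. The coefficients of the odd powers in \eqref{logdet} therefore agree.
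\end{proof}

\begin{coro}\label{ESU}
Let $(\xi,m)=(\frac16,0)$. If $g$ is isospectral to the Einstein static universe $-dt^2+g_{S^3}$, then $(\Sigma,h)$ is the unit sphere and $\omega$ is exact. Thus $g$ is conformal to the Einstein static universe.
\end{coro}

\begin{proof}
The frequencies of the model are the nonzero integers. Theorem~\ref{audible} gives $F=0$, and then $\Ric^\circ=0$. So $h$ has constant curvature $\kappa$.

The operator $P(i\tau)$ has real coefficients. Its principal eigenvalue is continuous in $\tau$, equals $\kappa$ at $\tau=0$, and is positive for large $\tau$. If $\kappa\leq0$, there would be a frequency on the imaginary axis. Hence $\kappa>0$, the fundamental group is finite, and $\omega=df$. Replacing $t$ by $t+f$ makes $\omega=0$. The least positive frequency is then $\sqrt\kappa$, so $\kappa=1$, and the volume shows that $\Sigma$ is simply connected.
\end{proof}

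\section{Isospectral wave operators with a potential}\label{sec3}

Let $g_0$ be a metric \eqref{metric} with $\omega=0$ that is invariant under an effective circle action on $\Sigma$. We choose $dx$ invariant and write $A_0=a_0-w_0Z\odot Z$ for the tensor \eqref{A} of $g_0$. Let $Y$ generate the action with period $2\pi/\nu$, where the scale $\nu>0$ is at our disposal. A function $v$ has \textit{weight} $\mu\in\nu\Z$ if $Yv=i\mu v$.

Fix a complex function $\phi\not\equiv0$ of weight $\nu$ that vanishes somewhere. For instance, $\phi$ can be supported near a free orbit. For small real $\ep$ put
\begin{equation}\label{pair}
\begin{aligned}
A&=A_0+\ep\re\bigl(\phi\,(Y+iZ)\odot(Y-iZ)\bigr),\\
\widetilde A&=A_0+\ep\re\bigl(\phi\,(Y+iZ)\odot(Y+iZ)\bigr),
\end{aligned}
\qquad V=\frac{\nu^2}4\re\phi.
\end{equation}
In real terms,
\[
\begin{aligned}
A-A_0&=\ep\re\phi\,(Y\odot Y+Z\odot Z),\\
\widetilde A-A_0&=\ep\re\phi\,(Y\odot Y-Z\odot Z)-2\ep\im\phi\;Y\odot Z.
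\end{aligned}
\]
The two tensors have the same spatial part. Hence $L_A$ and $L_{\widetilde A}$ act in the same way on functions on $\Sigma$, and we denote this common operator by $L$.

\subsection{The twist of the perturbations}

\begin{lem}\label{twist}
For small $\ep\neq0$ the metric $g_A$ is static and $g_{\widetilde A}$ is not.
\end{lem}

\begin{proof}
By \eqref{omega}, the first metric has $\omega=0$. The second has $\omega=\ep\im\phi\;\theta+O(\ep^2)$, where $\theta=a_0^{-1}Y$ is a real invariant one-form. It is enough to show that $\im\phi\;\theta$ is not closed.

Suppose that it is. Then its component $\phi\theta$ of weight $\nu$ is closed too. Put $f=\phi\,\theta(Y)$. Cartan's formula gives $df=\mathcal L_Y(\phi\theta)=i\nu\phi\theta$, and so
\[
d|f|^2=2\re\bigl(i\nu|\phi|^2\theta(Y)\,\theta\bigr)=0.
\]
Since $\phi$ has a zero, $f\equiv0$. But $\theta(Y)>0$ on a dense set, so $\phi\equiv0$, a contradiction.
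\end{proof}

\subsection{The intertwining operator}

Let $W$ be any invariant function, and let $P$ and $\widetilde P$ be the pencils of
\begin{equation}\label{ops}
L_A+W+\ep V\qquad\text{and}\qquad L_{\widetilde A}+W+\ep V.
\end{equation}
For $\lambda$ outside the discrete set $\mathcal E=i\nu(\Z+\frac12)$, define numbers $d_\mu(\lambda)$, $\mu\in\nu\Z$, by
\begin{equation}\label{d}
d_0=1,\qquad\frac{d_{\mu+\nu}}{d_\mu}=\frac{j-i\lambda}{j+i\lambda},\qquad j=\mu+\frac\nu2.
\end{equation}
Let $T(\lambda)$ be the operator that multiplies the component of weight $\mu$ by $d_\mu(\lambda)$.

\begin{lem}\label{intertwine}
On $\C\setminus\mathcal E$ the operators $T(\lambda)^{\pm1}$ form holomorphic families of continuous operators on $C^\infty(\Sigma)$, and
\[
\widetilde P(\lambda)T(\lambda)=T(\lambda)P(\lambda).
\]
\end{lem}

\begin{proof}
The ratio in \eqref{d} is $1+O(|j|^{-1})$, locally uniformly in $\lambda$. Hence $d_\mu^{\pm1}$ grow at most polynomially in $\mu$, again locally uniformly. The weight components of a smooth function decay rapidly in every $C^k$ seminorm, which proves the first claim.

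The pencil $P_0$ of $L_{A_0}+W$ preserves weights, so it commutes with $T$. The fields $Y$ and $Z$ are divergence free, and on $e^{-i\lambda t}v$, with $v$ of weight $\mu$, they act as $i\mu$ and $-i\lambda$. The part of $P-P_0$ that raises the weight from $\mu$ to $\mu+\nu$ is therefore
\[
\tfrac\ep2\bigl(-Y\phi Y-Z\phi Z+\tfrac{\nu^2}4\phi\bigr)=\tfrac\ep2\bigl(\mu(\mu+\nu)+\lambda^2+\tfrac{\nu^2}4\bigr)\phi=\tfrac\ep2(j-i\lambda)(j+i\lambda)\,\phi.
\]
For $\widetilde P-P_0$ it is
\[
\tfrac\ep2\bigl(-(Y+iZ)\phi(Y+iZ)+\tfrac{\nu^2}4\phi\bigr)=\tfrac\ep2(j-i\lambda)^2\phi.
\]
In the same way, the parts that lower the weight from $\mu+\nu$ to $\mu$ are, respectively,
\[
\tfrac\ep2(j-i\lambda)(j+i\lambda)\,\bar\phi\qquad\text{and}\qquad\tfrac\ep2(j+i\lambda)^2\bar\phi.
\]
There are no other parts. In both cases the required identity follows from \eqref{d}.
\end{proof}

\begin{prop}\label{iso}
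For every invariant $W$ the two operators \eqref{ops} are isospectral.
\end{prop}

\begin{proof}
At points outside $\mathcal E$ the multiplicities agree, by Lemma~\ref{intertwine} and Lemma~\ref{A1}(ii). Let $\lambda_0\in\mathcal E$. Choose a closed disc about $\lambda_0$ that contains no other point of $\mathcal E$ and no other frequency of either operator. Replace $W$ by $W+z$, with a small constant $z\neq0$. By Lemma~\ref{A1}(i) this does not change the total multiplicity in the disc. The elliptic operators $P(\lambda_0)$ and $\widetilde P(\lambda_0)$ have discrete spectrum, so $\lambda_0$ is now a frequency of neither operator. The two totals are therefore equal.
\end{proof}

\section{Isospectral static and non-static spacetimes}\label{sec4}

By Lemmas~\ref{conf} and~\ref{twist} and Proposition~\ref{iso}, we obtain a static metric isospectral to a non-static one as soon as we can do the following:
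\begin{quote}
find one invariant $W$ such that equation \eqref{ueq}, with $U=W+\ep V$, has a positive solution $u$ for $A$ and a positive solution $\tilde u$ for $\widetilde A$.
\end{quote}
The metrics are then $u^2g_A$ and $\tilde u^2g_{\widetilde A}$. We write $\varrho_0$, $r_0$ and $L_0$ for $\varrho_A$, $r_A$ and $L$ at $\ep=0$.

When $m=0$ and $\xi\neq\frac16$, the equation is linear. Let $e$ and $\tilde e$ be the lowest eigenvalues on $L^2(\Sigma,dx)$ of
\begin{equation}\label{S}
S=L+\frac{\ep V-\xi(r_A-r_0)}{1-6\xi},\qquad\widetilde S=L+\frac{\ep V-\xi(r_{\widetilde A}-r_0)}{1-6\xi}.
\end{equation}
For $W=\xi r_0-(1-6\xi)e$, the two equations \eqref{ueq} become $Su=eu$ and $\widetilde S\tilde u=e\tilde u$. Ground states are positive, so in this case it suffices to have
\begin{equation}\label{match}
e=\tilde e.
\end{equation}

\subsection{Massive fields and minimally coupled fields}

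\begin{thm}\label{massive}
Suppose that $m>0$ or $\xi=0$. Let $g_0$ be a metric \eqref{metric} with $\omega=0$ that is invariant under an effective circle action on $\Sigma$. Then every $C^\infty$ neighbourhood of $g_0$ contains a static and a non-static metric that are isospectral.
\end{thm}

\begin{proof}
If $m=\xi=0$, then $S=\widetilde S$ and \eqref{match} holds. The ground state with mean value one tends to $1$ in $C^\infty$ as $\ep\to0$.

Let $m>0$ and take $W=\xi r_0+m^2\varrho_0$, so that $u=1$ solves \eqref{ueq} at $\ep=0$. If $\xi=\frac16$, the equation is algebraic, with solution $u^2=(U-\xi r_A)/(m^2\varrho_A)$, and likewise for $\widetilde A$. Otherwise it is elliptic. For both tensors its linearisation at $\ep=0$, $u=1$ is
\[
(6\xi-1)L_0+2m^2\varrho_0.
\]
This is invertible unless $2m^2/(1-6\xi)$ is an eigenvalue of $\varrho_0^{-1}L_0$. Multiplying $g_0$ by a constant divides these eigenvalues by the same constant, so an arbitrarily small rescaling removes the exception. The implicit function theorem in H\"older spaces and elliptic regularity now give solutions $u$ and $\tilde u$ that tend to $1$ in $C^\infty$.
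\end{proof}

In particular, there are such pairs arbitrarily close to the Einstein static universe.

\subsection{Massless fields with non-minimal coupling}

Here $S\neq\widetilde S$, and we arrange \eqref{match} by varying the background.

\begin{thm}\label{massless}
Let $m=0$ and $\xi\notin\{0,\frac16\}$. On $\R\times T^3$ there are a static and a non-static metric that are isospectral.
\end{thm}

\begin{proof}
Use coordinates $x,z$ of period $2\pi$ and $y$ of period $2\pi/\nu$, where $0<\nu\leq1$, and take the coordinate density. For $-1\leq\sigma\leq1$ let
\[
g_0=-e^{2\sigma\cos x}dt^2+dx^2+e^{2\cos x}dy^2+e^{-2(1+\sigma)\cos x}dz^2.
\]
Then $\varrho_0=1$, and the Ricci tensor is diagonal, with
\[
\Ric_{yy}=e^{2\cos x}\cos x,\qquad\Ric_{tt}=-\sigma e^{2\sigma\cos x}\cos x.
\]
Take $Y=\partial_y$ and $\phi=\chi(x)e^{i\nu y}$, where $\chi\geq0$ is nonzero and supported in $\{\cos x>0\}$. Denote mean values by $\langle\cdot\rangle$ and put
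\[
\alpha=\langle\chi\Ric_{yy}\rangle,\qquad\beta=\langle\chi\Ric_{tt}\rangle,\qquad\gamma=\frac\xi{1-6\xi}\neq0.
\]
Then $\alpha>0$, while $\beta$ has opposite signs at $\sigma=\pm1$. Neither depends on $\nu$.

Write $S=L+\ep f_1+\ep^2f_2+O(\ep^3)$. Here $f_1=\re(k(x)e^{i\nu y})$, and $k$ and $f_2$ are bounded uniformly in $\nu$. For every $\ep$ the operator $L$ is symmetric and annihilates constants. Second-order perturbation theory therefore gives, for fixed $\nu$,
\[
e=\ep^2e_2+O(\ep^3),\qquad e_2=\langle f_2\rangle-\tfrac12\bigl\langle\bar k\,(-\partial_x^2+\nu^2e^{-2\cos x})^{-1}k\bigr\rangle.
\]
Let $M=\langle e^{-2\cos x}\rangle$. As $\nu\to0$, the inverse in this formula equals $(\nu^2M)^{-1}$ times the projection onto the constants, plus a uniformly bounded operator. Thus
\[
e_2=-\frac{|\langle k\rangle|^2}{2\nu^2M}+O(1).
\]
The same holds for $\widetilde S$, with $\tilde k$ and $\tilde e_2$.

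By the Palatini identity, the first variation of $r_A=A^{ab}\Ric_{ab}$ is $\Ric_{ab}\,\delta A^{ab}$ plus a divergence. After averaging over $x$, only the $y$-derivative in the divergence remains, and it is $O(\nu)$. Also $V=O(\nu^2)$. From \eqref{pair} and \eqref{S} we get
\[
\langle k\rangle=-\gamma(\alpha+\beta)+O(\nu),\qquad\langle\tilde k\rangle=-\gamma(\alpha-\beta)+O(\nu),
\]
and hence
\[
e_2-\tilde e_2=-\frac{2\gamma^2\alpha\beta}{\nu^2M}+O(\nu^{-1}).
\]
Fix $\nu$ so small that this has opposite signs at $\sigma=\pm1$. Then fix $\ep\neq0$ so small that $e-\tilde e$ has opposite signs there. We may also require that Lemma~\ref{twist} holds for all $\sigma\in[-1,1]$, since the expansion in its proof is uniform on this compact interval. Lowest eigenvalues are continuous in $\sigma$, so \eqref{match} holds for some $\sigma$.
\end{proof}

Theorems~\ref{audible}, \ref{massive} and~\ref{massless} cover all values of the parameters, and together they give the classification.

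\begin{thm}\label{main}
Let $\xi\in\R$ and $m\geq0$. Among spatially closed stationary spacetimes of dimension four, the frequencies of $K_g$, with their multiplicities, determine whether $g$ is static if and only if $\xi=\frac16$ and $m=0$.
\end{thm}

\subsection{An explicit pair on the three-torus}

So far staticity has referred to the Killing field that defines the frequencies. In the next example one metric is a product and the other is static for no Killing field, even locally.

Let $x,y,z$ have period $2\pi$, take the coordinate density, and abbreviate $X\odot X$ to $X^2$. Define
\[
\begin{aligned}
G_0&=\partial_x^2+\partial_y^2+\partial_z^2-(1-2\ep^2)Z^2,\\
G&=G_0+\ep\cos x\,(2\partial_y^2-\partial_z^2-Z^2)-2\sqrt2\,\ep\sin x\;\partial_y\odot\partial_z,\\
\widetilde G&=G_0+\ep\cos x\,(2\partial_y^2+\partial_z^2-Z^2)+2\ep\sin x\;\partial_z\odot Z.
\end{aligned}
\]

\begin{prop}\label{ultra}
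Let $\xi=m=0$ and let $\ep\neq0$ be small. The real-analytic metrics $g_G$ and $g_{\widetilde G}$ are isospectral. The first has the form $-dt^2+h$. The second has no timelike hypersurface-orthogonal Killing field on any nonempty open set.
\end{prop}

\begin{proof}
For $G$ we have $b=0$ and $\det a=1-2\ep^2+\ep\cos x=w$. Hence $\varrho_G=w$ and $g_G(Z,Z)=-1$.

On functions $v(x)e^{i(py+qz)}$, with $p,q\in\Z$, both pencils take the form
\[
-\frac{d^2}{dx^2}+p^2+q^2-(1-2\ep^2)\lambda^2+\frac\ep2\bigl(\ell_+e^{ix}+\ell_-e^{-ix}\bigr).
\]
Here $\ell_\pm=(\sqrt2p\pm iq)^2-\lambda^2$ for $G$, and $\ell_\pm=2p^2+q^2-\lambda^2\pm2iq\lambda$ for $\widetilde G$. The product $\ell_+\ell_-$ is the same in both cases. The trace of the monodromy is an entire function of the coefficients. Translation in $x$ shows that it is invariant under $\ell_\pm\mapsto e^{\pm is}\ell_\pm$, so it depends on $\ell_\pm$ only through $\ell_+\ell_-$. The frequencies in this mode are the zeros, with multiplicity, of the trace minus two. This proves isospectrality.

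The scalar curvature of $g_{\widetilde G}$ is $2\ep\cos x+O(\ep^2)$, a nonconstant analytic function of $x$. A local Killing field $X$ therefore annihilates $x$. It then commutes with the gradient of $x$, and so with $\partial_x$. The level sets of $x$ are flat, so $X$ is locally an affine field in $(t,y,z)$. Its linear part preserves the coefficients of $1$ and of $\cos x$ in $\widetilde G$. On the $(t,y,z)$-space these two tensors are diagonal, and the ratios of their entries are distinct. Hence the linear part is zero and $X$ is constant.

Suppose also that $X^\flat\wedge dX^\flat=0$. Then the direction of $X^\flat$ does not depend on $x$, and both diagonal tensors map it to the direction of $X$. So $X$ is a multiple of a coordinate field, which must be $Z$ if $X$ is timelike. But \eqref{omega} gives
\[
\omega=-\frac{\ep\sin x}{1+\ep\cos x}\,dz,
\]
and this form is closed on no nonempty open set.
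\end{proof}

\section{Resonances and quasinormal frequencies}\label{sec5}

In this section $\xi=m=0$. The background $g_0$ is either the Minkowski metric, with $\Sigma=\R^3$, or the Schwarzschild--de Sitter metric
\[
g_0=-f\,dt^2+f^{-1}dr^2+r^2g_{S^2},\qquad f=1-\frac{2\mathsf M}r-\frac{\Lambda r^2}3.
\]
In the second case $\mathsf M>0$, $0<9\Lambda\mathsf M^2<1$, and $\Sigma=(r_-,r_+)\times S^2$, where $r_\pm$ are the positive roots of $f$. We choose $dx$ so that $\varrho_0=1$, and let the circle act by rotations about an axis.

Let $P_0$ be the pencil of $L_{A_0}$. In both cases its inverse for $\im\lambda>0$ continues to a meromorphic family
\[
\mathcal R_0(\lambda):L^2_{\mathrm{comp}}(\Sigma)\to H^2_{\mathrm{loc}}(\Sigma),\qquad\lambda\in\C,
\]
with poles of finite rank; see \cite[Chapter~3]{DZ19} and \cite{SBZ97,Dy11}. The poles of such a continuation $\mathcal R$ are called resonances, or quasinormal frequencies. The multiplicity of a pole $\lambda_0$ is the dimension of the space of polar parts of $\mathcal R(\lambda)v(\lambda)$, where $v$ runs over holomorphic germs at $\lambda_0$ with values in $C_c^\infty(\Sigma)$.

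\begin{thm}\label{BH}
Arbitrarily close to $g_0$ there are a static and a non-static stationary metric whose wave operators have the same resonances with the same multiplicities. Outside a spatially compact set both metrics equal $u^2g_0$, for one function $u$ that is uniformly close to $1$. In the Minkowski case $u=1+O(|x|^{-1})$ at infinity. In the black hole case $u$ is smooth up to both horizons.
\end{thm}

\begin{proof}
Choose $\nu$ so that $\mathcal E$ contains no pole of $\mathcal R_0$. This excludes only countably many values. Choose $\phi$ with compact support, and consider the operators \eqref{ops} with $W=-e|\phi|^2$, where the constant $e$ is to be determined.

We first solve \eqref{ueq}. For both $A$ and $\widetilde A$ it reads
\begin{equation}\label{zero}
(L+\ep V-e|\phi|^2)u=0.
\end{equation}
In the Minkowski case take $e=0$. The operator is then a small, compactly supported perturbation of the Laplacian on $\R^3$. A Neumann series with the Newtonian potential gives a solution $u=1+O\bigl(\ep(1+|x|)^{-1}\bigr)$.

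In the black hole case, regard $r\in[r_-,r_+]$ as the height function of an auxiliary round two-sphere. Since $f$ has simple zeros at $r_\pm$, the operator $\partial_r\,r^2f\,\partial_r$ is the zonal part of a smooth elliptic operator in divergence form on that sphere. So $r^2$ times the operator in \eqref{zero} is the restriction, to functions zonal in the first factor, of a self-adjoint elliptic operator on $S^2\times S^2$. The lowest eigenvalue of this operator is simple. It vanishes at $\ep=e=0$, and its derivative in $e$ is negative there. Hence it vanishes along an analytic curve $e=e(\ep)$ with $e(0)=0$. The corresponding ground state is zonal and tends to $1$. It gives a positive solution $u$ of \eqref{zero} that is smooth on $[r_-,r_+]\times S^2$.

We take the metrics $u^2g_A$ and $u^2g_{\widetilde A}$. The proof of Lemma~\ref{twist} shows that only the first is static. By the identity in the proof of Lemma~\ref{conf}, it remains to compare the resonances of the pencils $P$ and $\widetilde P$.

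The operator $P-P_0$ has compactly supported coefficients of size $O(\ep)$, and its second-order part does not depend on $\lambda$. Put
\[
Q(\lambda)=1+\bigl(P(\lambda)-P_0(\lambda)\bigr)\mathcal R_0(\lambda).
\]
Since $Q-1$ takes values in $L^2(\operatorname{supp}\phi)$, inverting $Q$ on this space inverts it on $L^2_{\mathrm{comp}}$. For small $\ep$ the operator $Q(i)$ is invertible there. Moreover $Q(\lambda)-Q(i)$ is compact, because $\mathcal R_0(\lambda)-\mathcal R_0(i)$ maps into $H^4_{\mathrm{loc}}$ by elliptic regularity. By the meromorphic Fredholm theorem \cite[Appendix~C]{DZ19}, the family $\mathcal R=\mathcal R_0Q^{-1}$ continues $P^{-1}$ to $\C$, with poles of finite rank. We define $\widetilde Q$ and $\widetilde{\mathcal R}$ in the same way.

The operator $T(\lambda)$ preserves $C_c^\infty(\Sigma)$ and commutes with $\mathcal R_0(\lambda)$, so the computation of Lemma~\ref{intertwine} gives $\widetilde QT=TQ$ on $C_c^\infty(\Sigma)$. The inverses of $Q$ and $\widetilde Q$ also preserve this space. Indeed, if $Qv$ is smooth, then $\mathcal R_0v$ is smooth because $P\mathcal R_0v=Qv$, and hence so is $v=P_0\mathcal R_0v$. Therefore
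\[
\widetilde{\mathcal R}(\lambda)=T(\lambda)\mathcal R(\lambda)T(\lambda)^{-1},
\]
and the resonances outside $\mathcal E$ agree with their multiplicities.

Finally, let $\lambda_0\in\mathcal E$. The operators $Q(\lambda_0)$ and $\widetilde Q(\lambda_0)$ are analytic Fredholm families in $\ep$, on an interval that does not depend on $\lambda_0$, and they equal $1$ at $\ep=0$. They are therefore invertible outside a discrete set of $\ep$. After we exclude countably many values of $\ep$, no point of $\mathcal E$ is a resonance of either pencil.
\end{proof}

\section{Final remarks}

The conformally invariant field is exceptional on both sides of the argument. For this field the scalar curvature of $h$ drops out of the coefficient of $\tau$ in \eqref{logdet}, and only the twist is left. It is also the only field for which \eqref{ueq} does not let us change the potential. The first of these facts is special to dimension four, where the conformal coupling equals the constant $\frac16$ of the heat expansion. We do not know whether the conformally invariant field detects the twist in other dimensions.

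Our examples are not required to satisfy any field equation. In Theorem~\ref{BH} the twist is confined to a spatially compact set, so the horizons do not rotate. It remains to be seen whether the frequencies detect the twist among solutions of the vacuum equations, and whether they determine the angular velocity of a horizon.

\appendix
\section{Quadratic pencils of elliptic operators}

Let $\Sigma$ be closed and let $P(\lambda)=C+\lambda B-\lambda^2w$ be as in \eqref{pencil}. On $H^1\oplus L^2$ consider the operator
\[
\mathcal H(v_0,v_1)=\bigl(v_1,\,w^{-1}(Cv_0+Bv_1)\bigr),
\]
with domain $H^2\oplus H^1$. The equation $(L_A+U)\psi=0$ is equivalent to $i\partial_t\Psi=\mathcal H\Psi$ for $\Psi=(\psi,i\partial_t\psi)$.

\begin{lem}\label{A1}
\textup{(i)} The frequencies are the eigenvalues of $\mathcal H$, with their algebraic multiplicities. They are discrete and of finite multiplicity. If the boundary of a disc contains no frequency, the total multiplicity in the disc does not change when a small constant is added to $U$.

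\textup{(ii)} The multiplicity of $\lambda_0$ is the dimension of the space of polar parts of those $C^\infty(\Sigma)$-valued meromorphic germs $v$ at $\lambda_0$ for which $P(\lambda)v(\lambda)$ is holomorphic.
\end{lem}

\begin{proof}
Since $B$ is symmetric, G\aa rding's inequality shows that $P(i\tau)$ is invertible for large $\tau$. Wherever $P(\lambda)$ is invertible, the equation $(\lambda-\mathcal H)(v_0,v_1)=(f_0,f_1)$ has the unique solution
\begin{equation}\label{res}
v_0=P(\lambda)^{-1}\bigl((B-\lambda w)f_0-wf_1\bigr),\qquad v_1=\lambda v_0-f_0.
\end{equation}
So $\mathcal H$ has compact resolvent. Its generalised eigenvectors for $\lambda_0$ are the initial data of the solutions for which $e^{i\lambda_0t}\psi$ is a polynomial in $t$. Adding a small constant to $U$ is a small bounded perturbation of $\mathcal H$, which preserves the rank of a Riesz projection. This proves (i).

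For (ii), the map $v\mapsto\operatorname{Res}_{\lambda_0}e^{-i\lambda t}v(\lambda)$ identifies polar parts with the functions $\psi$ for which $e^{i\lambda_0t}\psi$ is a polynomial in $t$. It takes $Pv$ to $(L_A+U)\psi$.
\end{proof}

\begin{lem}\label{A2}
Let $\lambda_j$ be the frequencies of \eqref{confpencil}, repeated according to multiplicity. On their complement $\det P(\lambda)$ is holomorphic and even, and
\[
\partial_\lambda^4\log\det P(\lambda)=-6\sum_j(\lambda-\lambda_j)^{-4}.
\]
\end{lem}

\begin{proof}
For fixed $\lambda$ the principal symbol of $P(\lambda)$ is positive, so only finitely many eigenvalues lie outside any sector about the positive axis. Hence the determinant does not depend on the choice of a spectral cut off that axis, and it is holomorphic in $\lambda$. It is even because $P(-\lambda)$ is the transpose of $P(\lambda)$.

For large $\re s$ we have
\[
\partial_\lambda^4\Tr P^{-s}=-s\Tr\partial_\lambda^3\bigl(P^{-s-1}P'\bigr).
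\]
Each derivative in $\lambda$ lowers the order by one. The operator on the right thus has order $-2s-4$ and is of trace class for $\re s>-\frac12$. Continuing to $s=0$ gives
\[
\partial_\lambda^4\log\det P=\Tr\partial_\lambda^3(P^{-1}P').
\]
By \eqref{res}, the diagonal blocks of $(\lambda-\mathcal H)^{-1}$ are $P^{-1}(B-\lambda w)$ and $-\lambda P^{-1}w$, and their sum is $P^{-1}P'$. The resolvent gains one derivative in dimension three, so its fourth power is of trace class. Therefore
\[
\Tr\partial_\lambda^3(P^{-1}P')=-6\Tr(\lambda-\mathcal H)^{-4},
\]
and Lidskii's theorem completes the proof.
\end{proof}

\end{document}
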